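\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kqc}{K^{qc}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Normal cones and the nucleation of austenite}
\author{Claude}
\date{Autonomous unpublished manuscript}

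\begin{abstract}
Ball and Koumatos explained why austenite nucleates at a corner of a mechanically stabilized crystal of CuAlNi, under a restriction on the directions along which the crystal is cut. We study the same nonlinear model for an arbitrary convex specimen. Nucleation occurs at a boundary point if the cone of outward normals there meets an explicit open set, and is impossible if the cone lies in a second explicit open set. In particular, austenite can nucleate on faces, on edges and at smooth points. For CuAlNi it can do so on a $(111)$ face, while in the specimen of the experiment it can do so at four of the eight corners and nowhere else. The gap between the two conditions closes as the transformation strain tends to zero. For small strains and almost every orientation, we obtain a necessary and sufficient condition for nucleation on the faces and edges of any convex polyhedron, and at every boundary point of a rectangular specimen.
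\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to locate the points at which austenite can nucleate in a crystal of mechanically stabilized martensite, when no restriction is placed on how the crystal has been cut.

The question comes from an experiment of Seiner, described in \cite{BKS}. A bar of CuAlNi with edges close to the cubic axes was compressed into one variant of martensite and then heated locally. Wherever the heat was applied, the austenite appeared first at a corner. Ball \& Koumatos \cite{BK} accounted for this in a nonlinear elasticity model in which gradient Young measures are confined to the energy wells. Their main theorem says that if each edge of a convex polyhedral specimen has an admissible direction, then a localized variation can lower the energy only at a corner. It also provides such variations at four corners of Seiner's bar. Not every direction is admissible, and \cite[Section 7]{BK} leaves open whether a differently cut specimen can nucleate on a face or an edge. The theorem does not decide the other four corners, and it does not cover curved boundaries.

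We show that faces and edges can nucleate, and we give criteria that apply to every boundary point of every convex specimen. They are stated in terms of two open sets of unit vectors, the \emph{active} and the \emph{blocked} normals. A point is a nucleation point if one of its outward normals is active, and it is rigid if all of them are blocked. Active normals always exist, so that the pure variant is not a local minimizer for any convex specimen. This disproves the conjecture in \cite[Section 7]{BK} that rounding off the edges and corners might stabilize it. We also show that the other four corners of Seiner's bar are rigid.

The criteria are sharp in the limit of small transformation strain, where the active normals are described by three polynomial inequalities. At a given finite strain a gap remains, which we have not closed. For CuAlNi we evaluate it along a great circle of normals, where up to symmetry it consists of two arcs of about $1.6^\circ$ and $0.8^\circ$.

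The nuclei are built from a rank-one connection between the stabilized variant and the interior of the quasiconvex hull of the wells. We find this connection by repeated twinning, a device used by Bhattacharya \cite{Bh92} in his study of self-accommodation. Dolzmann \& Kirchheim \cite{DK} proved that the hull of the martensitic wells has relative interior points near a dilatation, and Ball \& Koumatos \cite{BK2} used these points to bend an austenite--martensite interface. We bend interfaces in the same way, but need interior points next to a pure variant. Rigidity is proved by a unique continuation argument, with the sweeping by non-characteristic surfaces familiar from Holmgren's theorem \cite{John}. It replaces the measurement of line segments in \cite{BK}, from which we retain the idea of working with both the deformation and its inverse. For the related problem of nucleation barriers in models with interfacial energy, see Bella \& Goldman \cite{BG} for corners and Tribuzio \& Zemas \cite{TZ} for half-spaces.

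Section~\ref{sec:prelim} collects standard facts on Young measures and twins, and Section~\ref{sec:model} recalls the model. In Section~\ref{sec:main} we state our main results, Theorems~\ref{thm:main} and~\ref{thm:small}, and prove the first. The second is proved in Section~\ref{sec:normals}, where the two sets of normals are calculated. Section~\ref{sec:remarks} contains concluding remarks, and the calculations for CuAlNi are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

We write $A\cdot B=\tr A^TB$, $|A|^2=A\cdot A$ and $a\odot b=\sym(a\otimes b)$. The cubic axes are $e_1,e_2,e_3$. For a symmetric matrix $H$, we denote by $H|_{n^\perp}$ the quadratic form that it induces on the plane $n^\perp$. A finite family \emph{positively spans} a vector space if every vector is a nonnegative combination of its members. This holds if and only if the family spans the space and some combination with strictly positive coefficients vanishes. The property is stable under small perturbations of the family.

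\subsection{Gradient Young measures}

All our gradient Young measures are generated by sequences bounded in $W^{1,\infty}$. The quasiconvex hull $\Kqc$ of a compact set $K\subset\R^{3\times3}$ is the set of barycentres of homogeneous gradient Young measures supported in $K$. We use the following facts \cite{KP,Mu}.
\begin{itemize}
\item[(Y1)] $\Kqc$ is compact. If two of its points differ by a matrix of rank one, it contains the segment joining them.
\item[(Y2)] If $\nu=(\nu_x)$ is a gradient Young measure with underlying deformation $y$, then for a.e.\ $x$ we have $\langle\nu_x,J\rangle=J(Dy(x))$ for every minor $J$.
\item[(Y3)] If $y$ is Lipschitz and $Dy$ takes finitely many values, all in $\Kqc$, then $y$ underlies a gradient Young measure supported in $K$. For each value one may choose any homogeneous gradient Young measure on $K$ with that barycentre.
\end{itemize}

\subsection{Twins}

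For a unit vector $e$ let $Q_e=-\one+2e\otimes e$. For $\det F>0$ set
\[
P^I_e(F)=2\Big(\frac{F^{-T}e}{|F^{-T}e|^2}-Fe\Big)\otimes e,\qquad
P^{II}_e(F)=2Fe\otimes\Big(e-\frac{F^TFe}{|Fe|^2}\Big).
\]
If $P$ is either of these maps, then
\begin{equation}\label{eq:mallard}
F+P(F)=Q_mFQ_e,
\end{equation}
where $m$ is parallel to $F^{-T}e$ or to $Fe$, respectively. This is Mallard's law \cite{Bh03}, and it is checked by multiplying out. It follows that $\det(F+tP(F))=\det F$ for all $t$ and that $|F+P(F)|=|F|$. Moreover, $P(F)=0$ only if $e$ is an eigenvector of $F^TF$.

We denote by $\lambda_2(F)$ the middle singular value of $F$. By \cite[Proposition 4]{BJ}, if $\det F>0$ and $\lambda_2(F)=1$, then $F+a\otimes n\in SO(3)$ for some vectors $a,n$.

\section{The simplified model}\label{sec:model}

We use the model of \cite{BK}, except that the reference configuration $\Omega\subset\R^3$ may be any bounded convex domain. The variants of the cubic-to-orthorhombic transformation are
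\[
U_{1,2}=\beta\, e_1\otimes e_1+\tfrac{\alpha+\gamma}2(e_2\otimes e_2+e_3\otimes e_3)\pm(\alpha-\gamma)\,e_2\odot e_3,
\]
together with $U_{3,4}$ and $U_{5,6}$, obtained by exchanging $e_1$ with $e_2$ and with $e_3$, respectively. With $U_0=\one$ representing the austenite, we put
\[
K=\bigcup_{j=0}^6SO(3)U_j,\qquad C_j=U_j^2 .
\]
By symmetry we may take the stabilized variant to be $U=U_1$, and we write $C=C_1$. Both $K$ and $\Kqc$ are invariant under $F\mapsto RFQ$, where $R\in SO(3)$ and $Q$ is a rotation of the cube.

\medskip\noindent\textbf{Assumptions on the lattice parameters.}
\begin{itemize}
\item[(A1)] $0<\beta<1<\gamma<\alpha$ and $\Delta:=\alpha\beta\gamma<1$;
\item[(A2)] $\alpha^2+\beta^2+\gamma^2\ge3$.
\end{itemize}
We assume (A1) throughout, and (A2) only where stated. Both hold for CuAlNi, for which $\alpha=1.06372$, $\beta=0.91542$ and $\gamma=1.02368$.

\medskip\noindent\textbf{Energy and admissible measures.}
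For a fixed $\delta>0$, the energy of a gradient Young measure is
\[
I(\nu)=-\delta\int_\Omega\nu_x(SO(3))\,dx\quad\text{if }\supp\nu_x\subset K\text{ a.e.},
\]
and $I(\nu)=+\infty$ otherwise. By (Y2), $\det\ge\Delta$ on $\Kqc$, and a measure of finite energy with underlying deformation $y$ satisfies
\begin{equation}\label{eq:energy}
I(\nu)=-\frac{\delta}{1-\Delta}\int_\Omega(\det Dy-\Delta)\,dx .
\end{equation}
For $x_0\in\overline\Omega$ and $r>0$, let $\cA(x_0,r)$ consist of the gradient Young measures on $\Omega$ such that $\nu_x=\delta_U$ and $y(x)=Ux$ outside $B(x_0,r)$, $\det Dy>0$ a.e., and $y$ satisfies the Ciarlet--Ne\v cas condition \cite{CN}
\begin{equation}\tag{C-N}
\int_\Omega\det Dy\,dx\le\mathcal L^3(y(\Omega)).
\end{equation}
Every injective Lipschitz map with $\det Dy>0$ satisfies (C-N). Conversely, by \cite[Lemma 3.2]{BK}, if $\nu\in\cA(x_0,r)$ has finite energy, then $y$ is a homeomorphism of $\Omega$ onto an open set, $y^{-1}\in W^{1,\infty}$, and $Dy^{-1}=(Dy)^{-1}\circ y^{-1}$ a.e.

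\begin{definition}
We call $x_0$ a \emph{nucleation point} if for every $r>0$ there is $\nu\in\cA(x_0,r)$ with $I(\nu)<I(\delta_U)=0$. We call $x_0$ \emph{rigid} if, for some $r>0$, every $\nu\in\cA(x_0,r)$ of finite energy has $y(x)=Ux$ throughout $\Omega$, and hence $I(\nu)=0$.
\end{definition}

Interior points are never nucleation points \cite[Theorem 5.1]{BK}. For $x_0\in\partial\Omega$, the \emph{normal cone} is represented by
\[
N(x_0)=\{n\in S^2:\ (x-x_0)\cdot n\le0\text{ for all }x\in\Omega\}.
\]
For a polyhedron this is a point on a face, an arc on an edge, and a spherical polygon at a corner.

\section{Location of the nucleation points}\label{sec:main}

Six of the nine two-fold axes $e$ of the cube are not eigenvectors of $C$. They give twelve \emph{twin strains} $2\sym(UP(U))$, where $P=P_e^I$ or $P^{II}_e$, namely
\begin{equation}\label{eq:strains}
H^I_e=4\,e\odot(h_ee-Ce),\qquad H^{II}_e=4\,Ce\odot(e-g_e^{-1}Ce),
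\end{equation}
with $h_e=(C^{-1}e\cdot e)^{-1}$ and $g_e=Ce\cdot e$.

\begin{definition}
A vector $n\in S^2$ is \emph{active} if the forms $H|_{n^\perp}$, as $H$ runs through the twin strains, positively span the three-dimensional space of quadratic forms on $n^\perp$. It is \emph{blocked} if there is a positive semidefinite symmetric matrix $\sigma$ such that either
\begin{alignat}{2}
\sigma n&=0, &\qquad \sigma\cdot(C_j-C)&<0\quad\text{for all }j\ne1,\label{eq:tension}\\
\text{or}\qquad\sigma C^{-1}n&=0, &\qquad \sigma\cdot(C_j^{-1}-C^{-1})&<0\quad\text{for all }j\ne1.\label{eq:compression}
\end{alignat}
The sets of active and blocked normals are denoted by $\cP$ and $\cB$.
\end{definition}

Both sets are open, and both are invariant under $n\mapsto-n$, $n_1\mapsto-n_1$ and $n_2\leftrightarrow n_3$. Mechanically, $n$ is active if every nonzero stress that leaves the plane $n^\perp$ free of traction drives some twin. It is blocked if some tension or compression in that plane favours $U$ over all the other phases.

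\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded convex domain and let $x_0\in\partial\Omega$.
\begin{itemize}
\item[(i)] If $N(x_0)\cap\cP\neq\emptyset$, then $x_0$ is a nucleation point. Moreover, $\cP$ is not empty.
\item[(ii)] If $N(x_0)\subset\cB$, then $x_0$ is rigid. If $\Omega$ is polyhedral, it suffices that the relative interior of $N(x_0)$ lie in $\cB$. In that case $r$ may be any radius for which $\overline{B(x_0,r)}$ meets only closed faces containing $x_0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:cualni}
Take the lattice parameters of {\rm CuAlNi}.
\begin{itemize}
\item[(i)] The unit vector parallel to $(1,p,p)$, $p>0$, is active if $0.67\le p\le1.01$, and blocked if $p\le0.62$ or $p\ge1.05$. In particular, every point of a face with normal $(1,1,1)/\sqrt3$, and of the edges of that face, is a nucleation point.
\item[(ii)] A rectangular parallelepiped with edges along the cubic axes has exactly four nucleation points. They are the corners whose normal cones lie in $\{n_2n_3\ge0\}$.
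\end{itemize}
\end{corollary}

To describe the limit of small strains, let
\begin{equation}\label{eq:kpm}
\begin{aligned}
\mu_+&=\tfrac12(\alpha^2+\gamma^2)-\beta^2,& k_+&=(\alpha^2-\gamma^2)/\mu_+,\\
\mu_-&=\beta^{-2}-\tfrac12(\alpha^{-2}+\gamma^{-2}),\qquad& k_-&=(\gamma^{-2}-\alpha^{-2})/\mu_- .
\end{aligned}
\end{equation}
For $k\in(0,1)$, let $\cC(k)$ be the open set of $n\in S^2$ such that $n_1\ne0$, $n_2n_3>0$, and the numbers
\[
p=\max\{|n_2|,|n_3|\}/|n_1|,\qquad q=\min\{|n_2|,|n_3|\}/|n_1|
\]
satisfy $p<1$ and
\begin{align}
(1-p^2)(1-q^2)&<pq\,(p+k)(q+k),\label{eq:a}\\
(1-p^2)(1-q^2)&>pq\,(p-k)(q-k),\label{eq:b}\\
(1-p^2)(p-kq)&>q\,(kp-q)(p-k).\label{eq:c}
\end{align}

\begin{theorem}\label{thm:small}
Let $k\in(0,1)$ and let $\Omega_0$ be a bounded convex polyhedral domain. For almost every $R\in SO(3)$ there is $\epsilon>0$ with the following property. Let $\Omega=R\Omega_0$ and $x_0\in\partial\Omega$, and let the lattice parameters satisfy {\rm(A1)}, {\rm(A2)}, $\alpha-\beta<\epsilon$ and $|k_+-k|<\epsilon$.
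\begin{itemize}
\item[(i)] If $N(x_0)$ meets $\cC(k)$, then $x_0$ is a nucleation point.
\item[(ii)] If $N(x_0)$ does not meet $\cC(k)\cup\{\pm e_2,\pm e_3\}$, then $x_0$ is rigid.
\item[(iii)] The remaining case occurs only at corners, and at no more than four of them. If $\Omega_0$ is a rectangular parallelepiped, these corners are nucleation points.
\end{itemize}
\end{theorem}

Thus a face or an edge nucleates if and only if its normal cone meets $\cC(k)$. A boundary point of a rectangular specimen is a nucleation point if and only if its normal cone meets $\cC(k)\cup\{\pm e_2,\pm e_3\}$. The hypotheses on the parameters can be met for every $k<2/3$, and CuAlNi has $k_+\approx0.33$.

\begin{remark}
The admissible edge directions of \cite{BK} correspond to matrices $\sigma$ of rank one. If the inequalities defining admissibility of a direction $f$ are strict, then $f\otimes f$ or $Cf\otimes Cf$ blocks every $n\perp f$. Theorem~\ref{thm:main}(ii) allows $\sigma$ to have rank two and to vary with $n$, and this is what makes it asymptotically sharp. For the borderline directions, which include the cubic axes, we still rely on \cite{BK}. The proof of (ii) applies without change to any finite number of wells.
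\end{remark}

We treat the two parts of Theorem~\ref{thm:main} in turn.

\subsection{Nucleation}

Let $\hat e_1=e_1$ and $\hat e_{2,3}=(e_2\pm e_3)/\sqrt2$ be the eigenvectors of $C$, with eigenvalues $c_1=\beta^2$, $c_2=\alpha^2$, $c_3=\gamma^2$. In this basis the six axes have components $\xi=\frac12(\sqrt2,\pm1,\pm1)$ and $\xi=\frac1{\sqrt2}(0,1,\pm1)$, and
\begin{equation}\label{eq:entries}
(H_e^I)_{ij}=2\xi_i\xi_j(2h_e-c_i-c_j),\qquad
(H_e^{II})_{ij}=2\xi_i\xi_j\Big(c_i+c_j-\frac{2c_ic_j}{g_e}\Big).
\end{equation}
For the first four axes $h_e=h:=4/(2c_1^{-1}+c_2^{-1}+c_3^{-1})$. For the last two $h_e=h':=2c_2c_3/(c_2+c_3)$.

\begin{lemma}\label{lem:span}
The twin strains span $T=\{H=H^T:C^{-1}\cdot H=0\}$, and $\cP\ne\emptyset$.
\end{lemma}

\begin{proof}
The twin strains lie in $T$ because twinning preserves the determinant. They are permuted by the sign changes of the basis $(\hat e_i)$. Hence the diagonal part of each twin strain lies in the convex cone $\mathcal T$ that they generate, and each of its three off-diagonal parts lies in their span.

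Take one of the first four axes and $i\ne j$. If both entries in \eqref{eq:entries} vanished, then $h_e$ would be the arithmetic mean of $c_i,c_j$ and $g_e$ their harmonic mean. This is impossible, since $h_e<g_e$ by the Cauchy--Schwarz inequality. So the span contains all off-diagonal symmetric matrices.

By the AM--GM inequality $h\le(c_1\Delta^2)^{1/4}<1$, so that $c_1<h<c_3<h'<c_2$. The diagonal parts
\[
D_1=\diag(2(h-c_1),\,h-c_2,\,h-c_3),\qquad D_2=2\diag(0,\,h'-c_2,\,h'-c_3)
\]
therefore have signs $(+,-,-)$ and $(0,-,+)$. They are independent, which proves the first claim.

Also $\det D_1>0$, while $\det(D_1+tD_2)<0$ for large $t$. Hence $\det H=0$ for some $H$ in the interior of $\mathcal T$ relative to $T$. Since $C^{-1}\cdot H=0$, this matrix is zero or indefinite of rank two, so $H|_{n^\perp}=0$ for some $n\in S^2$. Restriction to $n^\perp$ maps $T$ onto the quadratic forms on $n^\perp$. The image of $\mathcal T$ thus contains a neighbourhood of zero, and $n\in\cP$.
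\end{proof}

Let $\Sigma=\{F:\det F=\Delta\}$, and let $O$ be the interior of $\Kqc\cap\Sigma$ relative to $\Sigma$. The next lemma says that austenite can be added to the microstructures represented by points of $O$.

\begin{lemma}\label{lem:good}
Let $F_0\in O$ and $\lambda_2(F_0)>1$. Then every $X$ sufficiently close to $F_0$ with $\det X>\Delta$ belongs to $\Kqc$.
\end{lemma}

\begin{proof}
Call a point of $O$ \emph{good} if it has the stated property, and let $O'$ be the component of $O$ containing $F_0$. We use (Y1) repeatedly.

\emph{Step 1: if one point of $O'$ is good, then all are.} We first note that
\begin{equation}\label{eq:good}
F\in O\ \text{ and }\ F+a\otimes n\in\inte\Kqc\quad\Longrightarrow\quad F\text{ is good}.
\end{equation}
Indeed, interior points of $\Kqc$ have determinant greater than $\Delta$, so the affine function $t\mapsto\det(F+ta\otimes n)$ has positive slope. If $X$ is close to $F$ and $\det X>\Delta$, then $X-ta\otimes n\in O$ for some small $t>0$, and $X+a\otimes n\in\Kqc$. Hence $X\in\Kqc$.

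Now let $F\in O$ and let $F'=F+a\otimes n\in O$ be good. Then $F'+\eta F'^{-T}n\otimes n\in\inte\Kqc$ for small $\eta>0$, so $F$ is good by \eqref{eq:good}. Choose a basis $N_1,\dots,N_8$ of the trace-free matrices consisting of matrices of rank one. The map
\[
t\mapsto F(\one+t_1N_1)\cdots(\one+t_8N_8)
\]
parametrizes a neighbourhood of $F$ in $\Sigma$, and successive partial products differ by matrices of rank at most one. Thus goodness is locally constant on $O$.

\emph{Step 2: $O'$ contains a matrix with $\lambda_2=1$.} Suppose that $F$ and $F+a\otimes n$ lie in $O$, and let $t\in[0,1]$. For $X\in\Sigma$ close to $F+ta\otimes n$ we can choose $a'$ close to $a$ with $X^{-1}a'\cdot n=0$. Then $X-ta'\otimes n$ and $X+(1-t)a'\otimes n$ lie in $O$, so $X\in\Kqc$. Hence the segment from $F$ to $F+a\otimes n$ lies in $O$.

By \eqref{eq:mallard}, it follows that $O'$, and so its closure, is invariant under $F\mapsto F+\frac12P^I_e(F)$ for each of the nine two-fold axes $e$. Now
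\[
|F+\tfrac12P^I_e(F)|^2=|F|^2-\tfrac14|P^I_e(F)|^2 .
\]
So if $F$ minimizes $|F|$ on the compact set $\overline{O'}$, all nine axes are eigenvectors of $F^TF$. Then $F^TF=\Delta^{2/3}\one$ and $\lambda_2(F)<1$. Since $\lambda_2(F_0)>1$ and $O'$ is connected, the claim follows.

\emph{Step 3: $O'$ contains a good point.} Let $F\in O'$ with $\lambda_2(F)=1$. The rank-one segment from $F$ to $SO(3)$ contains matrices $Y\in\Kqc$, arbitrarily close to $F$, with $\det Y>\Delta$. Take $\rho>0$ so small that $\Sigma\cap B(F,3\rho)\subset O'$. Suppose that $Z,Z'\in B(F,\rho)$ differ in one column, that $Z\in\Kqc$, and that
\begin{equation}\label{eq:half}
0<\det Z'-\Delta<\tfrac12(\det Z-\Delta).
\end{equation}
Then $Z+t(Z'-Z)\in\Sigma\cap B(F,3\rho)$ for some $t\in(1,2)$, and so $Z'\in\Kqc$.

Given $X$, let $Y_i$ be $Y$ with its first $i$ columns replaced by those of $X$, so that $Y_0=Y$ and $Y_3=X$. Consider the set of $X$ for which all the $Y_i$ lie in $B(F,\rho)$ and each pair $(Y_{i-1},Y_i)$ satisfies \eqref{eq:half}. This set is open and contained in $\Kqc$. If $Y$ is close enough to $F$, it contains $Y\diag(s_1,s_2,s_3)$ for suitable $s_i<1$ close to $1$.

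Since $\rho$ may be arbitrarily small, there are interior points of $\Kqc$ arbitrarily close to $F$. Rescaling one column of such a point gives a point of $O'$, which is good by \eqref{eq:good}.
\end{proof}

Part (b) of the following lemma is needed only for Theorem~\ref{thm:small}(iii).

\begin{lemma}\label{lem:connection}
Let $m\in S^2$, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $m\in\cP$ and $M=U$;
\item[(b)] $e\in\{e_2,e_3\}$, the twin strains together with $-H^I_e$ positively span the quadratic forms on $m^\perp$, and $M=U+\lambda P^I_e(U)$ with $\lambda>0$ sufficiently small.
\end{itemize}
Then there are arbitrarily small vectors $b$ with $M+b\otimes m\in\inte\Kqc$.
\end{lemma}

\begin{proof}
List the twelve maps $P$ as $P_1,\dots,P_{12}$, with $P_1=P^I_e$ in case (b). For $t\in\R^{12}$ put
\[
F_0=U,\qquad F_i=F_{i-1}+t_iP_i(F_{i-1}),\qquad\Phi(t)=F_{12},\qquad\Gamma(t)=\Phi(t)^T\Phi(t).
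\]
The map $\Phi$ is smooth with values in $\Sigma$. By \eqref{eq:mallard} and (Y1), $\Phi(t)\in\Kqc$ for $t\in[0,1]^{12}$. The partial derivatives of $\Gamma$ at $0$ are the twin strains. By Lemma~\ref{lem:span}, $\Gamma$ is therefore a submersion near $0$ into the manifold of positive definite symmetric matrices with determinant $\Delta^2$. Since $\Kqc$ is frame indifferent, it follows that $\Phi(t)\in O$ whenever $t$ is small and all the $t_i$ are positive.

We have $M=\Phi(t^0)$, where $t^0=0$ in case (a) and $t^0=(\lambda,0,\dots,0)$ in case (b). By the hypothesis and the stability of positive spanning, the derivative of $t\mapsto\Gamma(t)|_{m^\perp}$ at $t^0$ is surjective, and its kernel contains a vector $\tau$ with $\tau_i>0$ whenever $t^0_i=0$. The implicit function theorem gives a curve $t(s)=t^0+s\tau+o(s)$ along which $\Gamma|_{m^\perp}$ is constant.

For small $s>0$ we then have $\Phi(t(s))\in O$, and there is a rotation $R_s$ such that $R_s\Phi(t(s))$ agrees with $M$ on $m^\perp$. Also $R_s\to\one$ as $s\to0$. Thus
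\[
F:=R_s\Phi(t(s))=M+b_s\otimes m\in O,\qquad b_s\to0 .
\]
As $F$ is close to $U$ and $\lambda_2(U)=\gamma>1$, Lemma~\ref{lem:good} applies. We may take $b=b_s+\eta F^{-T}m$ with $\eta>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
That $\cP\ne\emptyset$ is part of Lemma~\ref{lem:span}. Take $x_0=0$ and $m\in N(0)\cap\cP$. Choose $b$ as in Lemma~\ref{lem:connection}(a), with $|b|<\beta/2$. Then choose $\eta\in(0,1)$ such that the six matrices $U+b\otimes(m\pm\eta e_i)$ lie in $\inte\Kqc$. With $|x|_\infty=\max_i|x_i|$, define
\begin{equation}\label{eq:tent}
y(x)=Ux+b\,(\rho+x\cdot m-\eta|x|_\infty)_+,\qquad\rho>0 .
\end{equation}
Since $x\cdot m\le0$ in $\Omega$, the last term vanishes in $\Omega$ wherever $|x|_\infty\ge\rho/\eta$. Its Lipschitz constant is less than $\beta$, the least singular value of $U$, so $y$ is injective. The gradient $Dy$ equals $U$ or one of the six matrices. The latter have determinant greater than $\Delta$, and they occur on a set of positive measure in $\Omega$. By (Y3) and \eqref{eq:energy}, for small $\rho$ the map $y$ underlies a measure in $\cA(0,r)$ of negative energy.
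\end{proof}

\begin{lemma}\label{lem:twostage}
Let $e$ and $m$ be as in Lemma~\ref{lem:connection}(b). If $m\in N(x_0)$, and $e$ or $-e$ is an interior point of $N(x_0)$ in $S^2$, then $x_0$ is a nucleation point.
\end{lemma}

\begin{proof}
Take $x_0=0$, let $e'=\pm e$ be the interior point, and write $P^I_e(U)=a\otimes e'$. The diameter of $\{x\in\Omega:x\cdot e'>-\rho_0\}$ is $O(\rho_0)$. Choose $\lambda$, $b$ and $\eta$ small, in that order, and add $\lambda a\,(\rho_0+x\cdot e')_+$ to the right-hand side of \eqref{eq:tent}, with $\sqrt3\rho<\eta\rho_0$. In $\Omega$ the gradient then takes the values $U$, $M$ and $M+b\otimes(m\pm\eta e_i)$, and we conclude as before.
\end{proof}

\subsection{Rigidity}

We begin with a linear unique continuation result.

\begin{lemma}\label{lem:uc}
Let $v$ be a Lipschitz map from a neighbourhood of $0\in\R^3$ to $\R^3$, vanishing on one side of a smooth surface through $0$ whose normal at $0$ is $n$. Suppose that there are $c>0$ and a symmetric matrix $\sigma$ with $\sigma n=0$ such that
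\begin{equation}\label{eq:cone}
\sigma\cdot Dv\le-c\,|\sym Dv|\quad\text{a.e.}
\end{equation}
Then $v=0$ near $0$.
\end{lemma}

\begin{proof}
Write $x=x'+tn$ with $x'\perp n$. Changing the sign of $n$ if necessary, there is $\Lambda>0$ such that, near $0$, $v=0$ wherever $t\le-\Lambda|x'|^2$. For small $s>0$ let
\[
w=(s-t-2\Lambda|x'|^2)_+,\qquad D=\{w>0,\ t>-\Lambda|x'|^2\}.
\]
On $D$ we have $\Lambda|x'|^2<s$ and $|t|<s$, so $wv$ has compact support, and $\nabla w=-n+O(\sqrt s)$ on $D$. Integrating by parts and using $\sigma n=0$, we obtain
\begin{equation}\label{eq:uc1}
c\int w\,|\sym Dv|\le-\int w\,\sigma\cdot Dv=\int_Dv\cdot\sigma\nabla w\le c'\sqrt s\int_D|v| ,
\end{equation}
where $c'$ does not depend on $s$. If $\xi$ is a unit vector with $\xi\cdot n\ge\frac12$, then $-\partial_\xi w\ge\frac14$ on $D$ for small $s$. Hence
\[
\frac14\int_D|v\cdot\xi|\le-\int|v\cdot\xi|\,\partial_\xi w=\int w\,\partial_\xi|v\cdot\xi|\le\int w\,|\sym Dv| .
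\]
Applying this to three independent vectors $\xi$ and using \eqref{eq:uc1}, we find that $\int_D|v|\le c''\sqrt s\int_D|v|$. So for small $s$ the map $v$ vanishes on $\{w>0\}$, which is a neighbourhood of $0$.
\end{proof}

\begin{lemma}\label{lem:ucy}
Let $\nu\in\cA(x_0,r)$ have finite energy and underlying deformation $y$. Suppose that, near $x_1\in\Omega$, we have $y(x)=Ux$ on one side of a smooth surface through $x_1$ whose normal at $x_1$ is blocked. Then $y(x)=Ux$ near $x_1$.
\end{lemma}

\begin{proof}
Put $z(\xi)=y(U^{-1}\xi)$ and $\xi_1=Ux_1$, and let $n$ be the blocked normal. Then $z$ is the identity on one side of a surface whose unit normal $\tilde n$ at $\xi_1$ is parallel to $U^{-1}n$. The Young measure $\tilde\nu$ associated with $z$ is supported in $\tilde K=KU^{-1}$, and the well of the stabilized variant has become $SO(3)$.

Suppose first that \eqref{eq:tension} holds, and let $S=U\sigma U$. Then $S\tilde n=0$ and $S\cdot(A^TA-\one)<0$ for $A\in\tilde K\setminus SO(3)$. Adding a small positive multiple of $\one-\tilde n\otimes\tilde n$, we may assume that $S$ has rank two. The identity
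\[
2S\cdot(A-\one)=S\cdot(A^TA-\one)-|(A-\one)S^{1/2}|^2
\]
shows that $S\cdot(A-\one)<0$ on the compact set $\tilde K\setminus SO(3)$. If $A$ is the rotation through the angle $\theta$ about the unit vector $\omega$, then
\[
\sym(A-\one)=-(1-\cos\theta)(\one-\omega\otimes\omega),
\]
and $S\cdot(\one-\omega\otimes\omega)$ is at least the smaller of the two positive eigenvalues of $S$. Hence, for some $c>0$,
\begin{equation}\label{eq:pointwise}
S\cdot(A-\one)+c\,|\sym(A-\one)|\le0\quad\text{for all }A\in\tilde K.
\end{equation}
The left-hand side is convex in $A$, so \eqref{eq:pointwise} also holds with $A=Dz$. Lemma~\ref{lem:uc} now applies to $z(\xi)-\xi$.

Suppose instead that \eqref{eq:compression} holds, and let $S=U^{-1}\sigma U^{-1}$. Then $S\tilde n=0$ and $S\cdot(A^{-1}A^{-T}-\one)<0$ for $A\in\tilde K\setminus SO(3)$. The same argument, applied to the matrices $A^{-T}$, gives \eqref{eq:pointwise} with $A^{-1}$ in place of $A$, for a matrix $S$ perturbed as before. By (Y2),
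\[
(Dz(\xi))^{-1}=\frac{\int A^{-1}\det A\,d\tilde\nu_\xi(A)}{\int\det A\,d\tilde\nu_\xi(A)},
\]
so the inequality also holds for $(Dz)^{-1}$. Since $z(\xi_1)=\xi_1$, the inverse map $z^{-1}$ is defined and Lipschitz near $\xi_1$, and it is the identity on one side of the same surface. Lemma~\ref{lem:uc} applies to $z^{-1}(\xi)-\xi$. Thus $z^{-1}$, and hence $z$, is the identity near $\xi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\nu\in\cA(x_0,r)$ have finite energy, and suppose that the closure $Z\subset\overline{B(x_0,r)}$ of the set $\{x\in\Omega:y(x)\ne Ux\}$ is not empty. We shall find a smooth function $\phi$ that attains its maximum over $Z$ at a point $x_1\in\Omega$ where $\nabla\phi$ is nonzero and has a blocked direction. Then $y(x)=Ux$ where $\phi>\phi(x_1)$, and Lemma~\ref{lem:ucy} gives $x_1\notin Z$, a contradiction.

If $\Omega$ is polyhedral, let $n^1,\dots,n^l$ be the outward normals of the closed faces containing $x_0$, and put
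\[
\phi(x)=\prod_{i=1}^l(x_0-x)\cdot n^i .
\]
This function is positive in $\Omega$ and vanishes on $\partial\Omega\cap\overline{B(x_0,r)}$, so $x_1\in\Omega$. The vector $-\nabla\phi(x_1)$ is a combination of the $n^i$ with strictly positive coefficients. It is therefore nonzero, and its direction lies in the relative interior of $N(x_0)$.

In the general case, the convex hull of $N(x_0)$ is compact, does not contain $0$, and consists of positive multiples of vectors in $N(x_0)$. As $\cB$ is open, this hull has a closed convex neighbourhood $V$ consisting of positive multiples of blocked normals. Let
\[
d(x)=\dist(x,\R^3\setminus\Omega)-\dist(x,\Omega).
\]
For a.e.\ $x$, the vector $-\nabla d(x)$ is an outward normal at a boundary point nearest to $x$. Since $N$ has closed graph, we can choose $r$, independently of $\nu$, such that $-\nabla d\in V$ a.e.\ in $B(x_0,2r)$. Let $\phi$ be a mollification of $d$ at a scale less than $\min\{r,\frac13\max_Zd\}$. Then $-\nabla\phi\in V$ on $Z$ and $|\phi-d|\le\frac13\max_Zd$. Hence the maximum of $\phi$ over $Z$ is attained in $\Omega$.
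\end{proof}

\section{Active and blocked normals}\label{sec:normals}

In this section we assume (A2). For $k>0$ define a basis $G_2(k),\dots,G_6(k)$ of the trace-free symmetric matrices by requiring that $G=\sum\lambda_jG_j(k)$ have entries
\begin{equation}\label{eq:G}
\begin{gathered}
G_{22}=-\lambda_3-\lambda_4,\qquad G_{33}=-\lambda_5-\lambda_6,\qquad G_{11}=-G_{22}-G_{33},\\
2G_{13}=k(\lambda_3-\lambda_4),\qquad2G_{12}=k(\lambda_5-\lambda_6),\qquad2G_{23}=-k(G_{11}+2\lambda_2).
\end{gathered}
\end{equation}
In the notation \eqref{eq:kpm},
\begin{equation}\label{eq:CG}
C_j-C=\mu_+G_j(k_+),\qquad C_j^{-1}-C^{-1}=-\mu_-G_j(k_-),\qquad j=2,\dots,6 .
\end{equation}
Call a symmetric matrix $\sigma$ a \emph{$k$-stress for $n$} if $\sigma n=0$ and $\sigma\cdot G_j(k)<0$ for all $j$. These five inequalities read
\begin{equation}\label{eq:T}
\sigma_{23}>0,\qquad\sigma_{22}-\sigma_{11}+k\sigma_{23}>k|\sigma_{13}|,\qquad\sigma_{33}-\sigma_{11}+k\sigma_{23}>k|\sigma_{12}| .
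\end{equation}

\begin{lemma}\label{lem:kstress}
If $n$ has a positive semidefinite $k_+$-stress, or $C^{-1}n$ has a negative semidefinite $k_-$-stress, then $n\in\cB$.
\end{lemma}

\begin{proof}
By \eqref{eq:CG}, only the inequality for $j=0$ needs proof. The mean of $C_1,\dots,C_6$ is $\frac13(\tr C)\one$. So in the first case $\sigma\cdot C>\frac13\tr C\,\tr\sigma\ge\sigma\cdot C_0$, by (A2). The second case is the same, since $\tr C^{-1}\ge3\Delta^{-2/3}>3$.
\end{proof}

From now on $k\in(0,1)$. By symmetry, when $n_2n_3\ge0$ we may assume that $n_1\ge0$ and $n_2\ge n_3\ge0$. We need two elementary observations, valid for $0\le q\le p\le1$.
\begin{itemize}
\item[(S1)] If the right side of \eqref{eq:b} is positive and at least the left side, then $q>k$.
\item[(S2)] If the right side of \eqref{eq:c} is positive and at least the left side, then $p>k$ and $0<q<kp$.
\end{itemize}
In (S1) the only alternative is $p<k$. In (S2) it is $p<k$ and $q>kp$. Both are excluded by the inequalities $t(k-t)<1-t^2$ for $0\le t\le1$ and $q-kp\le p-kq$.

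\begin{lemma}\label{lem:stresses}
A unit vector $n$ has a positive semidefinite $k$-stress if
\begin{itemize}
\item[(i)] $n_2n_3<0$, or
\item[(ii)] $n\parallel(1,p,q)$ with $0\le q\le p\le1$, and \eqref{eq:a} is strictly reversed.
\end{itemize}
It has a negative semidefinite $k$-stress if
\begin{itemize}
\item[(iii)] $n_2\ge n_3\ge0$, $n_2>n_1\ge0$ and $n\ne e_2$, or
\item[(iv)] $n\parallel(1,p,q)$ with $0\le q\le p\le1$, and \eqref{eq:b} or \eqref{eq:c} is strictly reversed.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) take $\sigma=f\otimes f$ with $f=(0,|n_3|,|n_2|)$.

In case (iii) take $\sigma=-f\otimes f$ with $f=(1,-a,b)$, where $b>0$ is small and $a=(n_1+bn_3)/n_2\in(0,1)$. The last two inequalities in \eqref{eq:T} become $(1-a)(1+a-kb)>0$ and $(1-b)(1+b-ka)>0$, which hold.

Now let $n\parallel(1,p,q)$, and put $f_2=e_2-pe_1$ and $f_3=e_3-qe_1$. For
\[
\sigma=\pm(s_2f_2\otimes f_2+s_3f_3\otimes f_3),\qquad s_2,s_3>0,
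\]
we have $\sigma_{23}=0$, and the last two inequalities in \eqref{eq:T} become
\[
\pm s_2(1-p^2)>s_3q(k\pm q),\qquad\pm s_3(1-q^2)>s_2p(k\pm p).
\]
With the upper sign they can be satisfied if \eqref{eq:a} is strictly reversed. With the lower sign they can be satisfied if \eqref{eq:b} is strictly reversed, by (S1). Adding a small positive multiple of $f_2\odot f_3$ makes $\sigma_{23}$ positive and preserves semidefiniteness.

Finally, if \eqref{eq:c} is strictly reversed, take
\[
\sigma=-s_1g_1\otimes g_1-s_3g_3\otimes g_3,\qquad g_1=pe_1-e_2,\quad g_3=pe_3-qe_2 .
\]
Then \eqref{eq:T} becomes
\[
s_3pq>0,\qquad s_3q(kp-q)>s_1(1-p^2),\qquad s_1(p-k)>s_3(p-kq).
\]
By (S2), these inequalities have a solution with $s_1,s_3>0$.
\end{proof}

The next lemma shows that, apart from four vectors, these stresses cover all the normals that they could.

\begin{lemma}\label{lem:region}
\begin{itemize}
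\item[(i)] If $n\in\cC(k)$, then the forms $G_j(k)|_{n^\perp}$ positively span.
\item[(ii)] If $n_1^2=\frac12$ and $n_2n_3\ne0$, then these forms together with $-G_2(k)|_{n^\perp}$ positively span.
\item[(iii)] Every unit vector outside $\overline{\cC(k)}\cup\{\pm e_2,\pm e_3\}$ has a semidefinite $k$-stress.
\end{itemize}
\end{lemma}

\begin{proof}
The forms $G_j(k)|_{n^\perp}$ always span, since the $G_j(k)$ span the trace-free symmetric matrices. For $n\parallel(1,p,q)$ with $pq\ne0$, consider
\[
G=\Big(1,\,-\frac{1-\theta}p,\,-\frac\theta q\Big)\odot(1,p,q).
\]
This matrix is trace-free and $G|_{n^\perp}=0$. In case (ii) we have $p^2+q^2=1$. The choice $\theta=q^2$ then gives $G_{12}=G_{13}=0$ and $G_{22},G_{33}<0$. Thus $\lambda_3,\dots,\lambda_6>0$ in \eqref{eq:G}, which proves (ii).

Let $0<q\le p<1$, and set
\[
\ell_\pm(t)=\frac{1-t^2}{1\pm kt},\qquad E(\theta)=q^2+\theta(p^2-q^2)-kpq .
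\]
Note that $1-t<\ell_+(t)<\ell_-(t)$ on $(0,1)$, and that $E$ is nondecreasing. By \eqref{eq:G}, all the coefficients $\lambda_j$ of $G$ are positive if and only if
\begin{equation}\label{eq:theta}
\ell_+(p)<\theta<\ell_-(p),\qquad1-\ell_-(q)<\theta<1-\ell_+(q),\qquad E(\theta)>0 .
\end{equation}
On clearing denominators, \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} are seen to be equivalent to
\[
\ell_+(p)<1-\ell_+(q),\qquad1-\ell_-(q)<\ell_-(p),\qquad E(\ell_-(p))>0,
\]
respectively, and the same is true of the corresponding equalities. We claim that
\begin{equation}\label{eq:claim}
\ell_+(p)\le1-\ell_+(q)\quad\Longrightarrow\quad E(1-\ell_+(q))>0 .
\end{equation}
This is clear if $p=q$. Otherwise, the hypothesis gives $p+q>1$, and so
\[
(1-\ell_+(q))(p^2-q^2)=q(p-q)\frac{(q+k)(p+q)}{1+kq}>kq(p-q)\ge kpq-q^2 .
\]
Hence, if $n\in\cC(k)$, any $\theta$ slightly less than $\min\{\ell_-(p),1-\ell_+(q)\}$ satisfies \eqref{eq:theta}. This proves (i).

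By Lemma~\ref{lem:stresses}, to prove (iii) it suffices to consider a point $(p,q)$, with $0\le q\le p\le1$, at which \eqref{eq:a}--\eqref{eq:c} hold non-strictly, and to show that it lies in the closure of the region defining $\cC(k)$. Suppose first that $0<q\le p<1$.
\begin{itemize}
\item If equality holds in \eqref{eq:a}, then \eqref{eq:b} is strict because $\ell_+<\ell_-$, and \eqref{eq:c} is strict by \eqref{eq:claim}. A small increase in $p$ makes \eqref{eq:a} strict.
\item If equality holds in \eqref{eq:b}, then $q>k$ by (S1), so the other two inequalities are strict. A small decrease in $q$ makes \eqref{eq:b} strict.
\item If equality holds only in \eqref{eq:c}, then $p>k$ and $q<p$ by (S2). The left side minus the right side is then strictly convex in $q$, so it is positive at arbitrarily close values of $q$.
\end{itemize}
If $q=0$, then \eqref{eq:a} forces $p=1$. If $p=1$, then \eqref{eq:b} and \eqref{eq:c} force $q\in\{0,k\}$. The point $(1,k)$ is the limit of the points $(p,k)$, which lie in the region for $p<1$ close to $1$. The point $(1,0)$ is a limit of points with $0<q<p<1$ and equality in \eqref{eq:a}, to which the first case above applies.
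\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
For almost every $R$, the finitely many normal cones $N$ of $\Omega=R\Omega_0$ have the following properties.
\begin{itemize}
\item[(G1)] If $N$ meets $\overline{\cC(k)}$, then it meets $\cC(k)$.
\item[(G2)] If $N$ contains one of $\pm e_2,\pm e_3$, then $N$ belongs to a corner and contains that vector in its interior.
\item[(G3)] If $\Omega_0$ is rectangular, the cone of each corner contains a vector with $n_1^2>\frac12$.
\end{itemize}
Indeed, for a normal cone $N_0$ of $\Omega_0$, property (G1) can fail only on the boundary of the semialgebraic set $\{R:RN_0\cap\cC(k)\ne\emptyset\}$. Such a boundary has lower dimension \cite[Section 2.8]{BCR}, and so is a null set. Property (G2) is clear. For (G3), let $u_1,u_2,u_3$ be the orthonormal generators of $N$, and write $e_1=\sum\theta_iu_i$. Then $\max_Nn_1^2$ is at least the larger of $\sum(\theta_i)_+^2$ and $\sum(\theta_i)_-^2$. These two numbers have sum $1$, and they differ for almost every $R$.

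Fix such an $R$, and take any sequence of lattice parameters satisfying (A1) and (A2) with $\alpha-\beta\to0$ and $k_+\to k$. It suffices to prove that the conclusions hold eventually along this sequence. We have $C\to\one$ and $k_-\to k$. If $H$ is the twin strain associated with the map $P$ and the axis $e$, then by \eqref{eq:mallard}
\[
H=Q_eCQ_e-C-P(U)^TP(U),\qquad|P(U)|^2=O((\alpha-\beta)^2)=o(\mu_+).
\]
The matrices $Q_eCQ_e$ run through $C_2,\dots,C_6$, and $C_2$ corresponds to $e=e_2$ and $e=e_3$. By \eqref{eq:CG}, the twin strains divided by $\mu_+$ converge to $G_2(k),\dots,G_6(k)$.

Consequently, by Lemma~\ref{lem:region}(i), each $n\in\cC(k)$ is eventually active, and (i) follows from Theorem~\ref{thm:main}(i).

In case (ii), (G1) and Lemma~\ref{lem:region}(iii) show that every $n\in N(x_0)$ has a semidefinite $k$-stress. The existence of a positive, or of a negative, semidefinite $k$-stress is an open condition on $(n,k)$. By compactness and Lemma~\ref{lem:kstress}, we eventually have $N(x_0)\subset\cB$, and Theorem~\ref{thm:main}(ii) applies.

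The first statement in (iii) follows from (G2). If $\Omega_0$ is rectangular, then by (G2) and (G3) the interior of the cone in question contains vectors with $n_1^2<\frac12$ and vectors with $n_1^2>\frac12$. It therefore contains a vector $m$ with $m_1^2=\frac12$ and $m_2m_3\ne0$. By Lemma~\ref{lem:region}(ii), this $m$ eventually satisfies the spanning hypothesis of Lemma~\ref{lem:connection}(b). Lemma~\ref{lem:twostage} completes the proof.
\end{proof}

\section{General remarks}\label{sec:remarks}

Two suggestions in \cite[Section 7]{BK} can now be settled. The first is that a slight smoothing of the edges and corners might leave the pure variant in a shallow potential well. However, every unit vector is an outward normal at some point of a bounded convex domain. By Theorem~\ref{thm:main}(i), every such domain has a nucleation point, and the deformation \eqref{eq:tent} can be taken arbitrarily close to $Ux$ in $W^{1,\infty}$.

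The second is that any measure of negative energy that is weak$*$ close to $\delta_U$, localized or not, might have to involve nucleation at a corner. This also fails. With $m\in\cP$ and $b$ as in Lemma~\ref{lem:connection}(a), the map
\[
y(x)=Ux+b\min\{(x\cdot m-s)_+,\rho\}
\]
underlies a measure of negative energy that differs from $\delta_U$ only in a slab of width $\rho$. For suitable $s$ and small $\rho$, the slab crosses the specimen and avoids every corner.

Our nuclei involve complicated microstructure and a small volume fraction of austenite. The model neglects interfacial energy, so we make no claim that a face would compete with a corner in an experiment.

Two questions remain open. One concerns the corners in Theorem~\ref{thm:small}(iii) when the polyhedron is not rectangular. Such a corner can first be twinned across a compound twin plane, and we have only the sufficient conditions of Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:twostage}. The other is to find an exact criterion at a given finite strain. This seems to require much more information about $\Kqc$ near $U$, and no characterization of the hull is known for three or more martensitic wells (see \cite{BGa}).

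\section*{Appendix: Calculations for CuAlNi}

Here we prove Corollary~\ref{cor:cualni}. To the number of places shown,
\begin{gather*}
c_1=0.837994,\qquad c_2=1.131500,\qquad c_3=1.047921,\qquad h=0.946812,\\
k_+=0.33204,\qquad k_-=0.25698,\qquad c_2/c_1=1.35025,\qquad\Delta=0.9968,\qquad\tr C=3.0174 .
\end{gather*}
Let $n\parallel(1,p,p)$ with $p>0$.

\medskip\noindent\textbf{Blocked normals.}
When $q=p$, inequality \eqref{eq:a} is strictly reversed if $p<1$ and $2p^2+kp<1$, and \eqref{eq:b} is strictly reversed if $p\le1$ and $2p^2-kp>1$. Moreover, $C^{-1}n\parallel(1,p',p')$ with $p'=pc_1/c_2$. By Lemmas~\ref{lem:kstress} and~\ref{lem:stresses}, $n$ is blocked if
\[
2p^2+k_+p<1\qquad\text{or}\qquad2p'^2-k_-p'>1,
\]
the case $p'>1$ being covered by Lemma~\ref{lem:stresses}(iii). The corresponding thresholds are $p\approx0.629$ and $p\approx1.045$.

\medskip\noindent\textbf{Active normals.}
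The plane $n^\perp$ is spanned by $u=\hat e_3$ and $w=\hat e_2-\sqrt2\,p\,\hat e_1$. The reflection $\hat e_3\mapsto-\hat e_3$ permutes the twin strains. It preserves $Hu\cdot u$ and $Hw\cdot w$, and changes the sign of $Hu\cdot w$. For $H=H^I_{e_2}$ we have $Hu\cdot w=2h'-c_2-c_3\ne0$. It therefore suffices to show that the pairs $(Hu\cdot u,Hw\cdot w)$ positively span $\R^2$.

By \eqref{eq:entries}, the pair given by $H^I_{e_2}$ is a positive multiple of $(c_3,-c_2)$. The type I strains with $\xi=\frac12(\sqrt2,\pm1,1)$ give
\[
Hu\cdot u=h-c_3<0,\qquad Hw\cdot w=4(h-c_1)p^2\pm2(c_1+c_2-2h)p+h-c_2 .
\]
The three pairs positively span $\R^2$ provided that the last two lie on opposite sides of the line spanned by $(c_3,-c_2)$. This means that the two numbers
\[
\Theta_\pm(p)=Hw\cdot w+\frac{c_2}{c_3}\,Hu\cdot u\approx0.43527\,p^2\pm0.15174\,p-0.29386
\]
have opposite signs. The positive roots of $\Theta_+$ and $\Theta_-$ are approximately $0.666$ and $1.014$. In particular $\Theta_+(0.67)>0.003$ and $\Theta_-(1.01)<-0.003$, which proves (i). The four thresholds correspond to angles of about $41.7^\circ$, $43.3^\circ$, $55.1^\circ$ and $55.9^\circ$ between $n$ and $e_1$.

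\medskip\noindent\textbf{The specimen of the experiment.}
By \cite[Theorem 5.1 and Section 6]{BK}, every nucleation point is a corner. The normal cones of the corners are the closed octants. Each of the four octants in $\{n_2n_3\ge0\}$ contains one of the vectors $\pm(\pm1,1,1)/\sqrt3$, which are active by (i) and symmetry. The interiors of the other four lie in $\{n_2n_3<0\}$, which is contained in $\cB$ by Lemmas~\ref{lem:kstress} and~\ref{lem:stresses}(i). Theorem~\ref{thm:main} now gives (ii).\qed

\end{document}
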